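\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{rem-plain}{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Deflt}{Def^{lt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sX}{\mathscr X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}

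\title[Algebraic approximation by rotation]{Algebraic approximation of Calabi--Yau threefolds by rotating the complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Graf's theorem that projective varieties are dense among the small deformations of a compact K\"ahler threefold with canonical singularities and $c_1 = 0$.
It rests on two observations.
If the threefold is not projective, then Serre duality produces local vector fields without zeros, so that it is an orbifold.
On a Ricci-flat K\"ahler orbifold, every harmonic two-form close to the K\"ahler form is itself a K\"ahler form for a nearby complex structure, which is given by an explicit formula.
No unobstructedness theorem and no variation of Hodge structure is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

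A K\"ahler class on a compact manifold is always a limit of rational cohomology classes.
These need not be of type $(1,1)$, and this is why the manifold may fail to be projective.
One can try to repair the defect by moving the complex structure along with the class.

\begin{ques}[Kodaira problem]
Which compact K\"ahler spaces have arbitrarily small deformations that are projective?
\end{ques}

All smooth surfaces and threefolds do~\cite{Kod63, Lin}, while some manifolds in each higher dimension do not~\cite{Voi04}.
Peternell conjectured that minimal models always do.
Graf~\cite{Gra18} proved this for threefolds of Kodaira dimension zero, and the purpose of this note is to give a simpler proof of his theorem.

\subsection{Main results}

A deformation is a \emph{strong algebraic approximation} if its projective fibres are dense near the base point.
See Section~\ref{sec:def} for details.

\begin{thm}[{\cite[Thm.~1.3]{Gra18}}] \label{thm:bim}
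Every compact K\"ahler manifold of dimension three and Kodaira dimension zero is bimeromorphic to a normal compact K\"ahler space $X'$ with $\Q$-factorial terminal singularities whose miniversal locally trivial deformation is a strong algebraic approximation.
\end{thm}

As in~\cite{Gra18}, the space $X'$ is a minimal model, and the substance of the theorem lies in the next statement.

\begin{thm}[{cf.~\cite[Thm.~1.4]{Gra18}}] \label{thm:main}
For any Calabi--Yau threefold $X$, both of the following are strong algebraic approximations of $X$:
\begin{enumerate}
\item the miniversal deformation, over $\Def(X)$;
\item the miniversal locally trivial deformation, over $\Deflt(X)$.
\end{enumerate}
\end{thm}

\begin{dfn}[Calabi--Yau space]
A normal compact K\"ahler space $X$ is called \emph{Calabi--Yau} if its singularities are canonical and $c_1(X) = 0$ in $H^2(X, \R)$.
\end{dfn}

\begin{rem-plain}[Non-isolated singularities]
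In~\cite{Gra18}, part~(2) is proved for isolated singularities.
Our argument does not need this assumption.
That it can be dropped also follows from the later paper~\cite{BGL22}.
\end{rem-plain}

\subsection{Outline of proof of Theorem~\ref{thm:main}}

We give direct proofs of two independent statements.

\begin{thm}[Singularities of non-projective threefolds] \label{thm:quot}
A Calabi--Yau threefold which is not projective has only quotient singularities.
\end{thm}

Indeed, such a threefold carries a holomorphic two-form $\sigma \ne 0$.
On a finite cover, Serre duality pairs $\sigma$ with a closed one-form, locally of the form $\dd h$, such that $\sigma \wedge \dd h$ has no zeros.
Then $u \mapsto (\sigma \wedge \dd u)/(\sigma \wedge \dd h)$ is a vector field sending $h$ to $1$.
Its flow splits the cover locally as a disc times a Du Val surface.

\begin{thm}[Approximation of Ricci-flat orbifolds] \label{thm:orb}
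A compact Ricci-flat K\"ahler orbifold, of any dimension, has a locally trivial algebraic approximation.
\end{thm}

Here we keep the Riemannian metric $g$ fixed.
Given a rational harmonic form $\alpha$ close to the K\"ahler form, write its orthogonal projection to the parallel forms as $g(A \,\cdot, \cdot)$.
By the Bochner principle, $\alpha$ is of type $(1,1)$ for the complex structure
\[ A \, (-A^2)^{-1/2}, \]
which is therefore projective.

By Yau's theorem, the two statements combine to give a locally trivial algebraic approximation of any Calabi--Yau threefold.
Openness of versality then yields Theorem~\ref{thm:main}.

\subsection{Earlier work}

Graf's proof first splits the Albanese map, using abundance, Ueno's results on threefolds, Yau's theorem and the Bochner principle.
It then combines the Bogomolov--Tian--Todorov theorem with equivariant forms of the Kuranishi family and of the Green--Voisin density criterion.
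Non-isolated singularities are treated by blowing down deformations of a crepant terminalization.
Of these tools, our proof of Theorem~\ref{thm:main} retains only Yau's theorem and the Bochner principle, in their orbifold versions.
We do take from~\cite{Gra18} the idea of using Serre duality on a cyclic cover to pass from $H^2$ to $H^1$, and the concluding reductions in Section~\ref{sec:main}.

Much more general results are now known.
Graf and Schwald~\cite{GS21} extended the Green--Voisin criterion to singular spaces and proved unobstructedness for orbifolds.
Bakker, Guenancia and Lehn~\cite{BGL22} approximate all klt spaces with $c_1 = 0$.
They use that criterion, the holonomy of singular Ricci-flat metrics~\cite{CGGN22}, and an unobstructedness theorem along foliations.
A recent preprint of Hacon and Wang~\cite{HW26} treats Peternell's conjecture in general.
They construct a formal deformation order by order, realize it analytically and study its period map.
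Our method does not reach this generality, since Theorem~\ref{thm:quot} is special to dimension three.
In return, the family and its projective fibres are written down directly in terms of the metric.

We claim no novelty for the statements of Theorems~\ref{thm:quot} and~\ref{thm:orb}.
The first can be deduced from abundance and the splitting of the Albanese map~\cite{Gra18, CGGN22}, and for the second see~\cite[Cor.~1.7]{GS21}.
The proofs also have classical sources.
Splitting a singularity along a non-vanishing vector field goes back to Zariski and Rossi~\cite{Ros63}.
Polar decomposition is the usual way to attach an almost complex structure to a symplectic form.
The family in Section~\ref{sec:parallel} is modelled on the twistor space of a hyperk\"ahler manifold~\cite{HKLR87}, for which the density of projective fibres is due to Fujiki~\cite{Fuj83}.
Rogov~\cite{Rog} uses twistor families and polar decomposition on flat K\"ahler manifolds for the opposite purpose of finding non-algebraic deformations.

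\section{Notation and standard facts}

\subsection{K\"ahler spaces and their singularities} \label{sec:sing}

Compact normal spaces are assumed to be connected.
We write $X_\sm$ for the smooth locus, $\omega_X$ for the canonical sheaf and $\omega_X^{[m]}$ for its reflexive powers.
If $\omega_X^{[m]}$ is invertible, then $c_1(X) = -\frac1m c_1(\omega_X^{[m]})$.
A finite surjective map of normal spaces is \emph{quasi-\'etale} if it is \'etale in codimension one.
Resolutions are taken to be projective and isomorphic over the smooth locus.
Resolutions and finite covers of compact K\"ahler spaces are K\"ahler~\cite[Prop.~II.1.3.1]{Var89}.

Canonical singularities are inherited by quasi-\'etale covers, and they are rational, hence Cohen--Macaulay~\cite[Prop.~5.20, Thms.~5.10 and~5.22]{KM98}.
Let $f \colon Z \to Y$ be a resolution of a space with rational singularities.
Then
\begin{equation} \label{eq:leray}
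f^* \colon H^i(Y, L) \xrightarrow{\ \sim\ } H^i(Z, f^* L) \quad \text{for all $i$ and all line bundles $L$.}
\end{equation}
The exponential sequence embeds $R^1 f_* \Z$ into $R^1 f_* \sO_Z = 0$.
So the fibres of $f$ have $b_1 = 0$, that is,
\begin{equation} \label{eq:R1}
R^1 f_* \R = R^1 f_* \CC = 0.
\end{equation}

\begin{fact}[Kodaira's criterion] \label{fact:kod}
A normal compact K\"ahler space $X$ with rational singularities and $H^2(X, \sO_X) = 0$ is projective.
\end{fact}

Indeed, a resolution is projective by~\eqref{eq:leray} and Kodaira's theorem, and a K\"ahler Moishezon space with rational singularities is projective~\cite[Thm.~1.6]{Nam02}.

\subsection{Orbifolds}

By an \emph{orbifold} we mean a normal complex space $X$ with quotient singularities.
It is covered by charts $V \to V/G \subset X$, where $V \subset \CC^n$ is a ball and $G \subset \mathrm U(n)$ is a finite group acting freely in codimension one.
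Tensors on an orbifold, and in particular orbifold metrics, are compatible systems of smooth invariant tensors on the charts.
Since the charts are quasi-\'etale, $c_1(X)$ is also the first Chern class of the orbifold tangent bundle.
The following theorems hold as for manifolds.

\begin{fact} \label{fact:orb}
Let $X$ be a compact orbifold with an orbifold K\"ahler metric $g$.
\begin{enumerate}
\item\label{it:hodge} \textup{(Hodge; \cite{Bai56})} Each class in $H^k(X, \R)$ has a unique harmonic representative.
The $(p,q)$-components of a harmonic form are harmonic, and harmonic $(p,0)$-forms are holomorphic.
\item\label{it:yau} \textup{(Yau; \cite[Thm.~6.5.6]{Joy00}, \cite{Fau19})} If $c_1(X) = 0$ in $H^2(X, \R)$, then $X$ has a Ricci-flat orbifold K\"ahler metric.
\item\label{it:bochner} \textup{(Bochner)} If $g$ is Ricci-flat, then every holomorphic form $\tau$ is parallel.
\item\label{it:baily} \textup{(Kodaira--Baily; \cite{Bai57})} If the K\"ahler class of $g$ lies in $H^2(X, \Q)$, then $X$ is projective.
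\end{enumerate}
\end{fact}

For~(\ref{it:bochner}), one integrates the local identity $\Delta |\tau|^2 = 2 |\nabla \tau|^2$.
In~(\ref{it:baily}), the exponential sequence and the $\del\bar\del$-lemma make a multiple of the K\"ahler form the curvature of a line bundle, to which Baily's embedding theorem applies.
The next lemma is also known, see e.g.~\cite{Wu23}.

\begin{lem}[Orbifold K\"ahler metrics] \label{lem:metric}
A compact K\"ahler space $X$ with quotient singularities has an orbifold K\"ahler metric.
\end{lem}

\begin{proof}
Let $\vartheta$ be a K\"ahler form on the complex space $X$.
Take a finite cover by charts $V_i/G_i$ with linear coordinates $z_i$, and a subordinate partition of unity $\chi_i$ by functions which extend smoothly under local embeddings of $X$ into $\CC^N$.
Then $\psi = \sum \chi_i |z_i|^2$ is smooth in the orbifold sense.
On a chart $V$, the form $\vartheta$ is semipositive, and its null vectors $\xi$ are those killed by the differential of $V \to \CC^N$.
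For such $\xi \ne 0$ the chain rule gives $\del\chi_i(\xi) = 0$ and $\del\bar\del\chi_i(\xi, \bar\xi) = 0$, hence $\del\bar\del\psi(\xi, \bar\xi) = \sum \chi_i |\dd z_i(\xi)|^2 > 0$.
By compactness, $\vartheta + \varepsilon \, \mathrm i \del\bar\del\psi$ is positive for small $\varepsilon > 0$.
\end{proof}

\subsection{Deformation theory} \label{sec:def}

A \emph{deformation} of a compact space $X$ is a proper flat map $\sX \to (B, 0)$ with central fibre $X_0 = X$.
It is \emph{locally trivial} if $(\sX, x) \cong (X, x) \x (B, 0)$ over $B$ for every $x \in X$.
Let $B^\alg$ be the set of $t \in B$ for which $X_t$ is projective.
The deformation is an \emph{algebraic approximation} if $0 \in \overline{B^\alg}$, and a \emph{strong} one if $\overline{B^\alg}$ is a neighbourhood of $0$.
We use the same three general facts as~\cite{Gra18}.

\begin{fact}[Openness of versality; {\cite{Grt74, Bin80}, \cite[Cor.~0.3, Rem.~5.8]{FK87}}] \label{fact:versal}
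Every compact complex space $X$ has a miniversal deformation, with base $\Def(X)$.
For all $t$ near $0$, every deformation of $X_t$ is induced from it by a map of germs to $(\Def(X), t)$.
The same holds for locally trivial deformations, with base $\Deflt(X)$.
\end{fact}

\begin{fact}[Stability of the K\"ahler property; {\cite[Thm.~6.3]{Bin83}, \cite[Prop.~5]{Nam01}}] \label{fact:kahler}
In a deformation of a normal compact K\"ahler space with rational singularities, all fibres near the central one are normal and K\"ahler.
\end{fact}

\begin{fact}[Stability of canonical singularities; {\cite{Kaw99}, \cite[Ch.~VI, \S5]{Nak04}}] \label{fact:can}
If an effective Cartier divisor $D$ in a complex space $W$ has canonical singularities, then so does $W$ in a neighbourhood of $D$.
\end{fact}

For this formulation in the analytic category, see also~\cite[Thm.~1.1]{Fjn}.

\section{The singularities of a non-projective threefold}

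In this section we prove Theorem~\ref{thm:quot}.
Let $X$ be a non-projective Calabi--Yau threefold.
By Fact~\ref{fact:kod}, we have $H^2(X, \sO_X) \ne 0$.

\subsubsection*{Step 1: A cover with flat canonical bundle}

Choose $m > 0$ such that $\omega_X^{[m]}$ is invertible and its first Chern class vanishes in $H^2(X, \Z)$.
Then $\omega_X^{[m]}$ comes from the vector space $H^1(X, \sO_X)$ via the exponential sequence.
Hence $\omega_X^{[m]} \cong L^{\otimes m}$ for a line bundle $L$ which also comes from $H^1(X, \sO_X)$.
The $m$-th reflexive power of $\omega_X \otimes L^{-1}$ is trivial.
Let $p \colon Y \to X$ be a connected component of the associated cyclic cover~\cite[Def.~2.52]{KM98}.
It is quasi-\'etale, so $Y$ is K\"ahler with canonical singularities, and $\omega_Y \cong p^* L$.
The trace splits $\sO_X \to p_* \sO_Y$, so $H^2(Y, \sO_Y) \ne 0$.

Let $f \colon Z \to Y$ be a resolution.
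By~\eqref{eq:leray} and~\eqref{eq:R1}, the map $H^1(Y, \R) \to H^1(Y, \sO_Y)$ is identified with the corresponding map for the compact K\"ahler manifold $Z$, so it is bijective.
Thus $\omega_Y$ comes from $H^1(Y, \R)$.
In other words, it can be defined by locally constant transition functions of modulus one.
We fix such a unitary flat structure and pull it back to $M := f^* \omega_Y$.

\subsubsection*{Step 2: Serre duality}

We identify $Y_\sm$ with its preimage in $Z$.

\begin{clm} \label{clm:forms}
There are $\sigma \in H^0(Z, \Omega_Z^2)$ and a closed form $\eta \in H^0(Z, \Omega_Z^1 \otimes M^{-1})$ such that $\sigma \wedge \eta$ has no zeros on $Y_\sm$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:forms}]
As $Y$ is Cohen--Macaulay, the cup product
\[ H^2(Y, \sO_Y) \x H^1(Y, \omega_Y) \longrightarrow H^3(Y, \omega_Y) \cong \CC \]
is a perfect pairing~\cite[Ch.~VII, Thm.~3.10]{BS76}.
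By~\eqref{eq:leray}, we obtain $a \in H^2(Z, \sO_Z)$ and $b \in H^1(Z, M)$ with $a \cup b \ne 0$.

The K\"ahler identities on $Z$ hold with coefficients in a unitary flat bundle.
So the harmonic Dolbeault representatives of $a$ and $b$ are $\dd$-closed.
Their conjugates are a closed $(2,0)$-form $\sigma$ and a closed $(1,0)$-form $\eta$ with values in $\overline M = M^{-1}$.
Being closed, both are holomorphic.
Since $\bar\sigma \wedge \bar\eta$ represents $a \cup b$, we have $\sigma \wedge \eta \ne 0$.
On $Y_\sm$, this product is a section of $\omega_Y \otimes \omega_Y^{-1} = \sO_Y$.
As $Y$ is normal and compact, it is a nonzero constant.
\end{proof}

\subsubsection*{Step 3: Splitting off a disc}

Let $y \in Y$, and choose a flat trivialization of $\omega_Y$ on a neighbourhood $U$ of $y$.
Then $\eta$ is an ordinary closed holomorphic one-form on $f^{-1}(U)$.
By~\eqref{eq:R1}, it becomes exact after shrinking $U$.
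A primitive is holomorphic and $f_* \sO_Z = \sO_Y$, so $\eta = \dd (h \circ f)$ for some $h \in \sO_Y(U)$ with $h(y) = 0$.

For a local holomorphic function $u$ on $U$, set
\[ v(u) := \frac{\sigma \wedge \dd u}{\sigma \wedge \dd h}. \]
This function is holomorphic on the smooth locus by Claim~\ref{clm:forms}, and it extends over the singular locus by normality.
So $v$ is a derivation of $\sO_U$, and $v(h) = 1$.
Like every holomorphic vector field on a complex space, $v$ has a local holomorphic flow $\Phi_t$~\cite[Satz~3]{Kau65}.
It satisfies $h \circ \Phi_t = h + t$.
With $S := \{ h = 0 \}$, the map
\[ (S, y) \x (\CC, 0) \longrightarrow (Y, y), \qquad (s, t) \longmapsto \Phi_t(s), \]
is therefore an isomorphism, with inverse $z \mapsto \big( \Phi_{-h(z)}(z), h(z) \big)$.

\subsubsection*{Step 4: Conclusion}

Taking the product with a disc does not change discrepancies, so $(S, y)$ is a canonical surface germ.
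Hence $(S, y) \cong (\CC^2, 0)/\Gamma$ for a finite group $\Gamma$ acting freely in codimension one~\cite[Prop.~4.18]{KM98}.
We obtain a quasi-\'etale map
\[ (\CC^3, 0) \longrightarrow (Y, y) \longrightarrow (X, p(y)). \]
Its Galois closure is quasi-\'etale over the smooth germ $(\CC^3, 0)$, hence equal to it by purity of the branch locus.
So the map is Galois, and $(X, p(y))$ is a quotient singularity.
As $p$ is surjective, this proves Theorem~\ref{thm:quot}. \qed

\section{Parallel complex structures} \label{sec:parallel}

In this section we prove Theorem~\ref{thm:orb}.
Let $X$ be a compact orbifold with complex structure $J$ and Ricci-flat K\"ahler metric $g$.
Write $\omega = g(J \,\cdot, \cdot)$ for the K\"ahler form and $\nabla$ for the Levi-Civita connection.
The words \emph{parallel} and \emph{harmonic} always refer to $g$.

\subsection{The family}

The parallel sections $\mu$ of $\Hom(T^{0,1} X, T^{1,0} X)$ form a finite-dimensional complex vector space.
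Let $B$ be the open subset where the operator norm of $\mu$ is less than $1$.
For $\mu \in B$, the graph
\[ T_\mu := \{ \xi + \mu(\xi) \mid \xi \in T^{0,1} X \} \]
is a parallel subbundle with $T_\mu \cap \overline{T_\mu} = 0$.
So it is the $(0,1)$-bundle of a parallel almost complex structure $J_\mu$, and $J_0 = J$.
Conversely, if $J'$ is a parallel almost complex structure close to $J$, then its $(0,1)$-bundle is a parallel graph over $T^{0,1} X$.
Hence $J' = J_\mu$ for some $\mu \in B$, and $\mu \to 0$ as $J' \to J$.

\begin{prp}[Twistor family] \label{prp:family}
Each $J_\mu$ is integrable, and there is a locally trivial deformation $\sX \to B$ of $X$ whose fibre over $\mu$ is $(X, J_\mu)$.
\end{prp}

\begin{proof}
Let $V \to V/G$ be a chart.
Give $V \x B$ the almost complex structure whose $(0,1)$-bundle along $V \x \{ \mu \}$ is $T_\mu \oplus T^{0,1} B$.
This bundle is spanned by the fields $\xi' = \xi + \mu(\xi)$, for $(0,1)$-vector fields $\xi$ on $V$, and by the fields $\del/\del\bar t_j$, for linear coordinates $t_j$ on $B$.
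The bracket $[\xi', \zeta']$ can be computed on the slices $V \x \{ \mu \}$.
There it equals $\nabla_{\xi'} \zeta' - \nabla_{\zeta'} \xi'$, which lies in the parallel bundle $T_\mu$.
The remaining brackets vanish, since $\xi'$ depends holomorphically on $\mu$.
By the Newlander--Nirenberg theorem, $V \x B$ is a complex manifold, and $\pr_2$ is a holomorphic submersion with fibres $(V, J_\mu)$.

The groups $G$ and the changes of charts preserve $J$ and every $\mu$, so they are holomorphic for this structure.
Hence the quotients $(V \x B)/G$ glue to a complex space $\sX$ over $B$.
It is homeomorphic to $X \x B$, and thus proper over $B$.

Now fix $(x, \mu) \in V \x B$.
The stabilizer $H \subset G$ of $x$ acts linearly on the complex vector space $W = (T_x V, J_\mu)$.
Choose a holomorphic germ $w \colon (V \x B, (x, \mu)) \to (W, 0)$ whose differential along the fibre is the identity.
Replacing $w$ by $\frac1{|H|} \sum_{\gamma \in H} \gamma^{-1} \circ w \circ \gamma$ preserves this property and makes $w$ equivariant.
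Then $(w, \pr_2)$ is an equivariant local isomorphism to $W \x B$.
Dividing by $H$, we see that $\sX$ is locally isomorphic to $(W/H) \x B$ over $B$.
So $\sX \to B$ is flat and locally trivial, with the stated fibres.
\end{proof}

\subsection{The rotation}

Let $\cH \cong H^2(X, \R)$ be the space of real harmonic two-forms, and let $\cP \subset \cH$ be the subspace of parallel ones.
Note that $\omega \in \cP$.

\begin{prp}[Rotation] \label{prp:rot}
For $\alpha \in \cH$ close to $\omega$, there is a parallel complex structure $J(\alpha)$ for which $\alpha$ is a K\"ahler form.
It depends continuously on $\alpha$, and $J(\omega) = J$.
\end{prp}

\begin{proof}
Let $\beta$ be the $L^2$-orthogonal projection of $\alpha$ to $\cP$, and write $\beta = g(A \,\cdot, \cdot)$.
The endomorphism $A$ is parallel and skew-symmetric.
It depends linearly on $\alpha$ and equals $J$ for $\alpha = \omega$.
So for $\alpha$ close to $\omega$, the symmetric endomorphism $-A^2$ is positive definite, and we may set
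\[ J(\alpha) := A \, (-A^2)^{-1/2}. \]
This is continuous in $\alpha$, and $J(\omega) = J$.
The endomorphism $J(\alpha)$ is parallel and skew-symmetric with square $-1$.
Hence it is a complex structure for which the Ricci-flat metric $g$ is again K\"ahler.
From now on, types refer to $J(\alpha)$.
Since $J(\alpha)$ is orthogonal and commutes with $A$, the form $\beta$ has type $(1,1)$.

The component $\alpha^{2,0}$ is harmonic, hence holomorphic, hence parallel, by parts~(\ref{it:hodge}) and~(\ref{it:bochner}) of Fact~\ref{fact:orb} applied to $(X, J(\alpha), g)$.
It is therefore orthogonal to $\alpha - \beta$, and
\[ \| \alpha^{2,0} \|^2 = \langle \alpha, \alpha^{2,0} \rangle = \langle \beta, \alpha^{2,0} \rangle = 0. \]
So the closed real form $\alpha$ has type $(1,1)$.
Finally, as $\alpha \to \omega$ in the finite-dimensional space $\cH$, we have $\alpha(\xi, J(\alpha) \xi) \to \omega(\xi, J\xi) = 1$ uniformly on unit vectors $\xi$.
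Thus $\alpha$ is positive once it is close enough to $\omega$.
\end{proof}

\begin{rem-plain}[Tori and K3 surfaces]
On a torus $\cP = \cH$, and the proposition is linear algebra.
On a K3 surface, $\beta$ is the self-dual part of $\alpha$, and $J(\alpha)$ is the point of the twistor sphere in the direction of $\beta$.
\end{rem-plain}

\subsection{Proof of Theorem~\ref{thm:orb}}

Choose $\alpha_k \in \cH$ with rational cohomology classes and $\alpha_k \to \omega$.
For large $k$, Proposition~\ref{prp:rot} gives parallel complex structures $J(\alpha_k) \to J$.
So $J(\alpha_k) = J_{\mu_k}$ with $\mu_k \to 0$ in $B$.
In the family of Proposition~\ref{prp:family}, the fibre over $\mu_k$ has the rational orbifold K\"ahler form $\alpha_k$.
It is projective by Fact~\ref{fact:orb}(\ref{it:baily}). \qed

\section{Proof of main results} \label{sec:main}

\subsection{An auxiliary result}

We will apply the preceding sections to the neighbours of $X$.
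The following weak form of stability is enough for this.

\begin{lem}[Nearby fibres] \label{lem:nearby}
Let $\pi \colon \sX \to (B, 0)$ be a deformation of a Calabi--Yau space $X$.
Then the points $t$ for which $X_t$ is Calabi--Yau are dense in a neighbourhood of $0$.
\end{lem}

\begin{proof}
Resolving the irreducible components of $B_{\mathrm{red}}$ gives a proper surjection $\nu \colon B' \to B$ with $B'$ smooth.
Every neighbourhood of $\nu^{-1}(0)$ contains the preimage of a neighbourhood of $0$.
So it suffices to prove the lemma for the pulled-back family at each point of $\nu^{-1}(0)$.
We may thus assume that $B$ is a polydisc, which we shrink as needed.

By Fact~\ref{fact:kahler}, the fibres are normal and K\"ahler.
By flatness, the coordinates of $B$ form a regular sequence cutting out $X$.
Applying Fact~\ref{fact:can} once for each coordinate, we may assume that $\sX$ has canonical singularities and that $\omega_\sX^{[m]}$ is invertible for some $m > 0$.
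This line bundle restricts to $\omega_{X_t}^{[m]}$ on each fibre, because it does so on $(X_t)_\sm$, where $\pi$ is a submersion.
Its real first Chern class vanishes on $X$.
Since $H^2(X, \R) = \varinjlim_{U \ni 0} H^2(\pi^{-1}(U), \R)$, it vanishes on $\sX$ after shrinking $B$.
Hence $c_1(X_t) = 0$ for all $t$.

Let $\rho \colon \widetilde\sX \to \sX$ be a log resolution, and write $\omega_{\widetilde\sX}^{\otimes m} = \rho^* \omega_\sX^{[m]} \otimes \sO_{\widetilde\sX}(E)$ with $E$ effective and exceptional.
By Sard's theorem, a dense set of $t \in B$ consists of regular values of $\pi \circ \rho$ and of its restriction to each exceptional component.
For such $t$, the map $\rho$ restricts to a resolution of $X_t$.
Restricting the formula to this resolution shows that $X_t$ has canonical singularities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $B$ be a representative of $\Def(X)$ or of $\Deflt(X)$, small enough that the conclusions of Fact~\ref{fact:versal} and Lemma~\ref{lem:nearby} hold on all of $B$.
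It suffices to show that $t \in \overline{B^\alg}$ whenever $X_t$ is Calabi--Yau.

This is clear if $X_t$ is projective.
Otherwise $X_t$ is an orbifold by Theorem~\ref{thm:quot}.
It has a Ricci-flat orbifold K\"ahler metric by Lemma~\ref{lem:metric} and Fact~\ref{fact:orb}(\ref{it:yau}).
By Theorem~\ref{thm:orb}, it has a locally trivial algebraic approximation.
By Fact~\ref{fact:versal}, this approximation is induced by a map of germs to $(B, t)$.
The images of its projective parameters are points of $B^\alg$ converging to $t$. \qed

\subsection{Proof of Theorem~\ref{thm:bim}}

This is the only place where minimal models are used, and we quote the same two theorems as~\cite{Gra18}.
A compact K\"ahler threefold with $\kappa = 0$ is not uniruled.
By~\cite[Thm.~1.1]{HP16}, it is therefore bimeromorphic to a normal compact K\"ahler space $X'$ with $\Q$-factorial terminal singularities and nef canonical class.
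The canonical class of such a threefold is semiample by~\cite[Thm.~1.1]{CHP16}; see~\cite{CHP23, DO23} and the appendix to~\cite{GP24} for the completion of the proof.
Since $\kappa(X') = 0$, some $\omega_{X'}^{[m]}$ is generated by a single section, and hence trivial.
So $X'$ is a Calabi--Yau threefold, and part~(2) of Theorem~\ref{thm:main} applies. \qed

\begin{thebibliography}{HKLR87}

\bibitem[Bai56]{Bai56} W.~L. Baily, \emph{The decomposition theorem for V-manifolds}, Amer. J. Math. \textbf{78} (1956), 862--888.

\bibitem[Bai57]{Bai57} W.~L. Baily, \emph{On the imbedding of V-manifolds in projective space}, Amer. J. Math. \textbf{79} (1957), 403--430.

\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia and C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022), 1255--1308.

\bibitem[BS76]{BS76} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

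\bibitem[Bin80]{Bin80} J.~Bingener, \emph{Offenheit der Versalit\"at in der analytischen Geometrie}, Math. Z. \textbf{173} (1980), 241--281.

\bibitem[Bin83]{Bin83} J.~Bingener, \emph{On deformations of K\"ahler spaces. I}, Math. Z. \textbf{182} (1983), 505--535.

\bibitem[CHP16]{CHP16} F.~Campana, A.~H\"oring and Th.~Peternell, \emph{Abundance for K\"ahler threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 971--1025.

\bibitem[CHP23]{CHP23} F.~Campana, A.~H\"oring and Th.~Peternell, \emph{Erratum and addendum to the paper: Abundance for K\"ahler threefolds}, arXiv:2304.10161.

\bibitem[CGGN22]{CGGN22} B.~Claudon, P.~Graf, H.~Guenancia and Ph.~Naumann, \emph{K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups}, J. Reine Angew. Math. \textbf{786} (2022), 245--275.

\bibitem[DO23]{DO23} O.~Das and W.~Ou, \emph{On the log abundance for compact K\"ahler threefolds II}, arXiv:2306.00671.

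\bibitem[Fau19]{Fau19} M.~Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math. \textbf{37} (2019), 382--409.

\bibitem[FK87]{FK87} H.~Flenner and S.~Kosarew, \emph{On locally trivial deformations}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 627--665.

\bibitem[Fuj83]{Fuj83} A.~Fujiki, \emph{On primitively symplectic compact K\"ahler V-manifolds of dimension four}, Classification of algebraic and analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983, 71--250.

\bibitem[Fjn]{Fjn} O.~Fujino, \emph{On deformations of terminal and canonical singularities}, preprint, Kyoto University.

\bibitem[Gra18]{Gra18} P.~Graf, \emph{Algebraic approximation of K\"ahler threefolds of Kodaira dimension zero}, Math. Ann. \textbf{371} (2018), 487--516; arXiv:1601.04307.

\bibitem[GS21]{GS21} P.~Graf and M.~Schwald, \emph{The Kodaira problem for K\"ahler spaces with vanishing first Chern class}, Forum Math. Sigma \textbf{9} (2021); arXiv:2001.06339.

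\bibitem[Grt74]{Grt74} H.~Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. \textbf{25} (1974), 107--142.

\bibitem[GP24]{GP24} H.~Guenancia and M.~P\u{a}un, \emph{Bogomolov--Gieseker inequality for log terminal K\"ahler threefolds}, with an appendix by F.~Campana, A.~H\"oring and Th.~Peternell, arXiv:2405.10003.

\bibitem[HW26]{HW26} C.~Hacon and P.~Wang, \emph{Algebraic approximation of minimal K\"ahler varieties}, arXiv:2612.29544.

\bibitem[HKLR87]{HKLR87} N.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem[HP16]{HP16} A.~H\"oring and Th.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. \textbf{203} (2016), 217--264.

\bibitem[Joy00]{Joy00} D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford Univ. Press, 2000.

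\bibitem[Kau65]{Kau65} W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. \textbf{160} (1965), 72--92.

\bibitem[Kaw99]{Kaw99} Y.~Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. \textbf{12} (1999), 85--92.

\bibitem[Kod63]{Kod63} K.~Kodaira, \emph{On compact analytic surfaces, III}, Ann. of Math. \textbf{78} (1963), 1--40.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lin]{Lin} H.-Y. Lin, \emph{Algebraic approximations of compact K\"ahler threefolds}, arXiv:1710.01083.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[Nam01]{Nam01} Y.~Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001), 123--147.

\bibitem[Nam02]{Nam02} Y.~Namikawa, \emph{Projectivity criterion of Moishezon spaces and density of projective symplectic varieties}, Internat. J. Math. \textbf{13} (2002), 125--135.

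\bibitem[Rog]{Rog} V.~Rogov, \emph{Non-algebraic deformations of flat K\"ahler manifolds}, arXiv:1911.00798.

\bibitem[Ros63]{Ros63} H.~Rossi, \emph{Vector fields on analytic spaces}, Ann. of Math. \textbf{78} (1963), 455--467.

\bibitem[Var89]{Var89} J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

\bibitem[Voi04]{Voi04} C.~Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. \textbf{157} (2004), 329--343.

\bibitem[Wu23]{Wu23} X.~Wu, \emph{On compact K\"ahler orbifold}, arXiv:2302.11914.

\end{thebibliography}

\end{document}
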